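\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,left=2.4cm,right=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Op}{\operatorname{Op}}

\title[Harmonic elastic waves with weak weights]{A wave action estimate in $\R^2$ and global existence for admissible harmonic elastic waves with arbitrarily weak weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove small data global existence and scattering for the admissible harmonic elastic wave system in $\R^2$ with nonlinearity $\nabla G(\nabla\cdot U,\nabla^\bot\cdot U)$, assuming only the first and second null conditions. This removes both the additional algebraic condition and the compact support assumption from a theorem of Lai, Yin and Zhou. The data are measured using translations and rotations alone. Their pressure part carries no weight, and their shear part carries a weight $\la x\ra^a$ with any $a>0$. The null conditions are necessary, and the result is false in general for $a=0$. The main new tool is an approximate conservation law for the wave action of the pressure wave.
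\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the following elastic wave system in $\R_+\times\R^2$:
\begin{equation}\label{eq}
LU:=\partial_t^2U-c_2^2\Delta U-(c_1^2-c_2^2)\nabla(\nabla\cdot U)=\nabla\big[G(\nabla\cdot U,\nabla^\bot\cdot U)\big].
\end{equation}
Here $c_1>c_2>0$, $\nabla^\bot=(\partial_2,-\partial_1)$, and $G$ is a smooth real function with Taylor expansion
\[
G(u,w)=g_0u^2+g_1uw+g_2w^2+h_0u^3+h_1u^2w+h_2uw^2+h_3w^3+O(u^4+w^4).
\]
We prescribe
\begin{equation}\label{data}
U(0,x)=U_0(x),\qquad \partial_tU(0,x)=U_1(x),
\end{equation}
and write $U=U^{cf}+U^{df}$ for the decomposition into the curl-free (pressure) and divergence-free (shear) parts.

System \eqref{eq} belongs to the class of admissible harmonic elastic waves of An-Chen-Yu \cite{ACY}. The shear wave is free, but it forces the pressure wave and changes its speed. As the coupling goes only one way, the system is in general neither symmetric nor variational. Linear waves in the plane decay like $t^{-1/2}$, so both the quadratic and the cubic terms matter for large times. The first and second null conditions are
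\begin{equation}\label{null}
g_0=0,\qquad h_0=0.
\end{equation}
Using a modified scaling multiplier, Lai-Yin-Zhou \cite{LYZ} obtained the following result.

\begin{thm}[\cite{LYZ}]\label{thmLYZ}
Let $G$ be a cubic polynomial satisfying \eqref{null}. Let the data be small and smooth, and let their curl-free and divergence-free parts all have compact support. Then the solution of \eqref{eq}-\eqref{data} is almost global. If moreover $g_2=0$, it is global.
\end{thm}

We show that $g_2=0$ is not needed, and we find the range of power weights that can replace compact support. Let $(r,\theta)$ be polar coordinates, $\Omega=\partial_\theta$ and $\Gamma^\alpha=\partial_1^{\alpha_1}\partial_2^{\alpha_2}\Omega^{\alpha_3}$. Put $\partial=(\partial_t,\nabla)$ and
\[
|f|_n=\sum_{|\alpha|\le n}|\Gamma^\alpha f|,\qquad \|f\|_n=\big\||f|_n\big\|_{L^2(\R^2)},
\]
\[
\|(U_0,U_1)\|_{N,a}=\|(\nabla U_0,U_1)\|_{N+2}+\big\|\la x\ra^a|(\nabla U_0^{df},U_1^{df})|_{N+9}\big\|_{L^2}.
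\]

\begin{thm}\label{main}
Assume \eqref{null}, and let $N\ge4$ and $a>0$. There are $\ve_0,C>0$, depending only on $c_1,c_2,G,N,a$, with the following property. If $\|(U_0,U_1)\|_{N,a}\le\ve\le\ve_0$, then \eqref{eq}-\eqref{data} has a unique global classical solution with $\partial U\in C([0,\infty);H^{N+2})$, and
\begin{equation}\label{bound}
\sup_{t\ge0}\|\partial U(t)\|_N\le C\ve.
\end{equation}
Moreover, $\|\partial(U-U^+)(t)\|_{L^2}\to0$ as $t\to\infty$ for a finite energy solution $U^+$ of $LU^+=0$.
\end{thm}

Neither \eqref{null} nor $a>0$ can be dropped.

\begin{thm}\label{sharp}
{\rm(i)} If \eqref{null} fails, there is $U_0\in C_c^\infty$ such that the smooth solution with data $(\ve U_0,0)$ has finite lifespan for all small $\ve>0$.

{\rm(ii)} Assume \eqref{null} and $g_1\ne0$. For any $N\ge4$ and $\ve,K>0$, there are $C_c^\infty$ data with $\|(U_0,U_1)\|_{N,0}\le\ve$ for which no global smooth solution satisfies $\sup_{t\geq0}\|\partial U(t)\|_4\le K$.
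\end{thm}

Part (i) is a direct consequence of a blowup theorem of Li-Witt-Yin \cite{LWY}. Part (ii) comes from a long range phase shift produced by the shear wave.

\begin{remark}
For $0<a<1$ the Helmholtz projections are bounded on $L^2(\la x\ra^{2a}dx)$. Hence Theorem \ref{main} covers all small $C_c^\infty$ data, whose Helmholtz parts usually do not have compact support. It also covers small data with $|(\nabla U_0,U_1)|_{13}=O(|x|^{-1-\sigma})$ for any $\sigma>0$. For a radial pressure part, the only requirement is that $(\nabla U_0^{cf},U_1^{cf})$ be small in the unweighted space $H^6$.
\end{remark}

\begin{remark}
The numbers of derivatives are not optimized. Theorem \ref{sharp}(ii) disproves \eqref{bound} at $a=0$, but does not decide whether singularities form there. As in Theorem \ref{thmLYZ}, $G$ depends on $\nabla U$ only through the divergence and the curl. General functions of $\nabla U$ are not treated.
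\end{remark}

For a single quasilinear wave equation in $\R^2$, global existence under both null conditions goes back to Alinhac \cite{Al}. Data without compact support were treated by Cai-Lei-Masmoudi \cite{CLM} and Hou-Yin \cite{HY}, and Li \cite{Li} obtained uniform energy bounds without Lorentz boosts. Hoshiga \cite{Ho} studied quadratic systems with several speeds under structural conditions which, as noted in \cite{LYZ}, do not cover \eqref{eq}. For hyperelastic materials, see Agemi \cite{Ag} and Sideris \cite{Si} in three dimensions. In two dimensions, see Zha \cite{Zha} for radial solutions, and Lei \cite{Lei} and Wang \cite{Wa} for the incompressible case.

\underline{\it Method of proof:} Our data have too little decay for the scaling vector field to be used. As in Keel-Smith-Sogge \cite{KSS}, we rely on decay in $r$ and on space-time $L^2$ estimates.

{\it Morawetz type estimate}: The shear wave is bounded by $\ve\la r\ra^{-1/2}\sum_\pm W(c_2t\pm r)$, where the profile $W$ is slightly better than square integrable. From $W$ we build a variant of the ghost weight of \cite{Al}. The shear cones are timelike for the pressure wave, so we attach this weight to their normal field instead of $\partial_t$. This controls the pressure wave wherever the shear wave is large, up to an angular term of the wrong sign. For every derivative except $\Omega^N$, that term is controlled by the local energy.

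{\it Wave action}: Heuristically, the remaining term describes pressure rays that are guided along a shear front. Such rays exchange energy with the front, but the ratio of energy to frequency, the wave action of \cite{BG}, should be nearly constant. In Lemma \ref{action} we prove an estimate of this kind, in which only the \emph{square} of the $L^\infty$ norm of the coefficients appears. The proof uses a normal form \cite{Sh} in the form of a modified energy \cite{HITW}. The action of $|\Omega|^{1/2}\Psi$ dominates $\int r^{-1}(\Omega\Psi)^2dx$. This gains a full power of $r$ over the energy, which is enough to close the argument.

{\it Shear-shear interaction}: We remove $g_2w^2$ by subtracting a multiple of the energy density and flux of the shear wave. Only products of an incoming and an outgoing wave remain.

The proof is organized as follows.
\[
\boxed{\begin{array}{c}\text{shear profile}\\ \text{Lemma \ref{profile}}\end{array}}
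\longrightarrow
\left\{\begin{array}{c}
\boxed{\text{Morawetz type estimate, Lemma \ref{mor}}}\\[5pt]
\boxed{\text{wave action, Lemma \ref{action}}}\\[5pt]
\boxed{\text{shear-shear interaction, Lemma \ref{forced}}}
\end{array}\right\}
\longrightarrow
\boxed{\begin{array}{c}\text{Theorem \ref{main}}\\ \text{Section \ref{secE}}\end{array}}
\]
Theorem \ref{sharp} is proved in Section \ref{secS}.

\section{Preliminaries}
After rescaling time we may assume $c_1=1$ and $c_2=c\in(0,1)$. In Theorem \ref{main} we may also assume $a\le1/10$. We write
\[
\Box=\partial_t^2-\Delta,\qquad D=\sqrt{-\Delta},\qquad \Lambda=(1-\Omega^2)^{1/4},\qquad y\wedge y'=y_1y_2'-y_2y_1'.
\]
The projection onto curl-free fields is $\mathbb P$, and $(\cdot,\cdot)_2$ is the $L^2(\R^2)$ pairing. On a vector field $y$ we let $\Omega$ act as $\partial_\theta y+(y_2,-y_1)$, which changes $|y|_n$ to an equivalent quantity. Then $\Gamma$ commutes with the gradient, the divergence and $\mathbb P$, and obeys the Leibniz rule for $y\cdot y'$ and $y\wedge y'$.

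Set $u=\nabla\cdot U$, $v=\partial_tU^{cf}$ and $w=\nabla^\bot\cdot U$, and define $y$ by $\partial_tU^{df}=(y_2,-y_1)$. Then \eqref{eq} is equivalent to
\begin{align}
&\partial_tu=\nabla\cdot v,&&\partial_tv=\nabla\big(u+G(u,w)\big),&&\nabla^\bot\cdot v=0,\label{P}\\
&\partial_tw=\nabla\cdot y,&&\partial_ty=c^2\nabla w,&&\nabla^\bot\cdot y=0.\label{S}
\end{align}
One recovers $U$ by integrating $\partial_tU$ in time, and $\|\partial U\|_n\simeq\|(u,v,w,y)\|_n$. We write $V=(u,v)$, and call a solution of \eqref{P} with $G=0$ a free pressure wave.

We use two facts on Muckenhoupt weights \cite[Chapter V]{St}. The Riesz transforms are bounded on $L^2(\R^2,\la x\ra^\sigma dx)$ for $|\sigma|<2$. The maximal operator $\mathcal M$ is bounded on $L^{4/3}(\R,\la s\ra^\sigma ds)$ for $0\le\sigma<1/3$. The first fact extends to weighted norms of $|f|_n$, because the commutator of $\Omega$ with a Riesz transform is, up to sign, a Riesz transform.

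\begin{lem}\label{sob}
For $\rho\ge1$ and $\rho\le\la x\ra\le2\rho$, we have $\rho|f(x)|^2\lesssim\int_{|x'|\le4\rho}|f|_2^2\,dx'$. In particular, $\la r\ra^{1/2}|f|\lesssim\|f\|_2$.
\end{lem}
\begin{proof}
Apply the Sobolev inequality on $[r,r+1]\times\mathbb T$ if $r\ge1$, and on the unit disc otherwise.
\end{proof}

\begin{lem}\label{kato}
We have $\int_{\R^2}r^{-1}(\Omega\Psi)^2dx\le\|\Lambda D^{1/2}\Psi\|_{L^2}^2$.
\end{lem}
\begin{proof}
A function of the form $\phi=\phi_0(r)e^{i\ell\theta}$ satisfies $\||\ell|r^{-1}\phi\|_{L^2}\le\|D\phi\|_{L^2}$. Interpolating within this angular mode gives $|\ell|\|r^{-1/2}\phi\|_{L^2}^2\le\|D^{1/2}\phi\|_{L^2}^2$. Multiply by $|\ell|$ and sum over the modes of $\Psi$.
\end{proof}

The next lemma describes the shear wave. Related angular expansions appear in \cite{SSW,FW}. We denote the polar components of $y$ by $y^r,y^\theta$.

\begin{lem}\label{profile}
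Let $(w,y)$ solve \eqref{S} with $\|\la x\ra^a|(w,y)(0)|_6\|_{L^2}\le1$. There is a function $W\ge0$ on $\R$ such that
\begin{equation}\label{W}
\int_\R\la s\ra^aW(s)^2ds\lesssim1,\qquad W(s')\lesssim W(s)\quad\text{for }|s-s'|\le1,
\end{equation}
\begin{equation}\label{inout}
|cw\pm y^r|\le\la r\ra^{-1/2}W(ct\pm r),\qquad |y^\theta|\le\la r\ra^{-1/2}\min_\pm W(ct\pm r).
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1.} For a scalar function $f$ and $\omega=(\cos\theta,\sin\theta)$, set
\[
\mathcal Ff(s,\theta)=(2\pi)^{-2}\int_0^\infty e^{is\lambda}\hat f(\lambda\omega)\lambda^{1/2}d\lambda=\sum_{\ell\in\mathbb Z}F_\ell(s)e^{i\ell\theta}.
\]
By Plancherel's theorem, $\|\mathcal Ff\|_{L^2(\R\times\mathbb T)}=C\|f\|_{L^2}$. The kernel of $\mathcal F$ is $C(s-x\cdot\omega+i0)^{-3/2}$. So if $f$ is supported in $|x|\le\rho$ with $\rho\ge1$, then $|\mathcal Ff|\lesssim\rho|s|^{-3/2}\|f\|_{L^2}$ for $|s|\ge2\rho$, and hence $\|\la s\ra^{a/2}\mathcal Ff\|_{L^2}\lesssim\rho^{a/2}\|f\|_{L^2}$. For general $f$, a dyadic decomposition gives $\|\la s\ra^{a/2}\mathcal Ff\|_{L^2}\lesssim\|\la x\ra^af\|_{L^2}$. Define
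\[
F_\ell^*(s)^2=\int_\R\frac{|F_\ell(s')|^2+|F'_\ell(s')|^2}{\la s-s'\ra^{2}}\,ds',\qquad
W_f=\sum_\ell\la\ell\ra^{7/3}\Big(\mathcal M\big[(F^*_\ell)^{3/2}\big]\Big)^{2/3}.
\]
Then $|F_\ell|\lesssim F_\ell^*$, so $|\mathcal Ff(s,\theta)|\lesssim W_f(s)$. The functions $F^*_\ell$, and therefore $W_f$, have the second property in \eqref{W}. Note that $\partial_\theta\mathcal Ff=\mathcal F\Omega f$, $\partial_s\mathcal Ff=\omega\cdot\mathcal F\nabla f$ and $\sum\la\ell\ra^{14/3-6}<\infty$. The weighted maximal inequality thus yields
\[
\|\la s\ra^{a/2}W_f\|_{L^2}\lesssim\big\|\la x\ra^a|f|_4\big\|_{L^2}.
\]

\emph{Step 2.} Let $\gamma=\sqrt{2\pi}e^{-i\pi/4}$, and for $z>0$ write
\[
j_\ell(z):=z^{1/2}\int_0^{2\pi}e^{iz\cos\vartheta+i\ell\vartheta}d\vartheta=\gamma e^{iz}+(-1)^\ell\bar\gamma e^{-iz}+\varrho_\ell(z).
\]
Clearly $|\varrho_\ell|+|\varrho_\ell'|\lesssim z^{1/2}+z^{-1/2}$, uniformly in $\ell$. By stationary phase, $\varrho_\ell$ and $\varrho_\ell'$ vanish at infinity. Integrating Bessel's equation $j_\ell''+j_\ell=(\ell^2-\frac14)z^{-2}j_\ell$ from infinity, we get $|\varrho_\ell|+|\varrho_\ell'|\lesssim\la\ell\ra^2/z$ for $z\ge\la\ell\ra^2$. So the even extension of $\varrho_\ell$ has norm $O(\la\ell\ra^{7/3})$ in $W^{1,3/2}(\R)$. By the Hausdorff-Young inequality,
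\[
\varrho_\ell(z)=\int_\R e^{iz\tau}K_\ell(\tau)d\tau,\qquad\|\la\tau\ra K_\ell\|_{L^3}\lesssim\la\ell\ra^{7/3}.
\]
Fourier inversion in polar coordinates now gives
\begin{equation}\label{expand}
r^{1/2}e^{itD}f=\gamma\,\mathcal Ff(t+r,\theta)+\bar\gamma\,\mathcal Ff(t-r,\theta+\pi)+\sum_\ell e^{i\ell\theta}\int_\R K_\ell(\tau)F_\ell(t+r\tau)d\tau.
\end{equation}
By H\"older's inequality and $\la\tau\ra\simeq\la\tau\mp1\ra$, the last sum is at most
\[
C\sum_\ell\la\ell\ra^{7/3}\Big(\int_\R\la\tau\ra^{-3/2}|F_\ell(t+r\tau)|^{3/2}d\tau\Big)^{2/3}\lesssim\min_\pm W_f(t\pm r).
\]

\emph{Step 3.} Let $\mathsf R$ be the multiplier $\xi/|\xi|$, and let $f=w(0)+c^{-1}\mathsf R\cdot y(0)$. Then
\[
w=\operatorname{Re}e^{ictD}f,\qquad y=c\operatorname{Re}e^{ictD}\mathsf Rf,\qquad \mathcal F\mathsf Rf=\omega\,\mathcal Ff.
\]
Apply \eqref{expand} to $f$ and $\mathsf Rf$. The second main term cancels in $cw+y^r$, the first cancels in $cw-y^r$, and neither contributes to $y^\theta$. This proves \eqref{inout} with $r^{-1/2}$ in place of $\la r\ra^{-1/2}$, which suffices for $r\ge1$. After enlarging $W$, the same bound holds for the spatial derivatives of $(w,y)$ of order at most two. Hence $\|(w,y)(t)\|_{H^2(r\le1)}\lesssim W(ct)$, and the Sobolev inequality settles the case $r\le1$.
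\end{proof}

Until the end of Section \ref{secE}, $(w,y)$ is the shear wave of Theorem \ref{main}. We apply Lemma \ref{profile} to its derivatives and add the resulting profiles. This gives one function $W$ satisfying \eqref{W} such that \eqref{inout}, with $\ve W$ in place of $W$, holds for every $\Gamma^\alpha(w,y)$ with $|\alpha|\le N+3$. In particular,
\begin{equation}\label{fw}
|(w,y)|_{N+3}\lesssim\fw:=\ve\la r\ra^{-1/2}\big(W(ct+r)+W(ct-r)\big).
\end{equation}
By \eqref{W}, $W$ is bounded and vanishes at infinity. Also,
\[
\|\fw(t)\|_{L^\infty}^2\lesssim\ve^2\la T\ra^{-1}+\ve^2\sum_\pm\int_0^{\la T\ra}\la r\ra^{-1}W(ct\pm r)^2dr
\]
for every $T\ge0$. Consequently,
\begin{equation}\label{fwlog}
\|\fw(t)\|_{L^2}\lesssim\ve,\qquad\lim_{t\to\infty}\|\fw(t)\|_{L^\infty}=0,\qquad\int_0^T\|\fw\|_{L^\infty}^2dt\lesssim\ve^2\ln(2+T).
\end{equation}
In Sections 3 to 6, implicit constants are independent of $\ve$, $T$ and the data.

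\section{Morawetz type estimate}
Let $\delta=a/40$, and define
\[
b(s)=\la s\ra^{a/2}W(s)^2+\la s\ra^{-2},\qquad \chi(r)=r(1+r)^{-1-4\delta},
\]
\[
\fn=\chi(r)\big(b(ct+r)+b(ct-r)\big),\qquad\fm=\la r\ra^{-1-\delta}+\fn,\qquad\fa=\fw+\ve\la r\ra^{-3/2}.
\]
The function $b$ has the second property in \eqref{W}, and $\int\la s\ra^{3\delta}b\,ds\lesssim1$. So $b$ is bounded, and
\[
\la r\ra^{-4\delta}b(ct\pm r)\lesssim\fm\lesssim\la r\ra^{-4\delta}.
\]

\begin{lem}
We have
\begin{equation}\label{am}
\fa\lesssim\ve\fm,\qquad\fa^2\lesssim\ve^2\la r\ra^{-1+4\delta}\fm,
\end{equation}
\begin{equation}\label{nr}
\int_0^\infty\la t\ra^{3\delta}\|r^{-1}\fn(t)\|_{L^\infty}dt\lesssim1.
\end{equation}
\end{lem}
\begin{proof}
Let $s=ct\pm r$. Then
\[
\la r\ra^{-1/2}W(s)\le\la r\ra^{-4\delta}b(s)+\la r\ra^{-1+4\delta}\la s\ra^{-a/2}.
\]
The last term is at most $\la r\ra^{-1-\delta}$ if $\la s\ra\ge\la r\ra^{1/4}$, and at most $\la r\ra^{-4\delta}\la s\ra^{-2}$ otherwise. This gives the first bound in \eqref{am}. The second follows from $W^2\le b$.

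Since $b$ varies slowly and $\la t\ra\lesssim\la r\ra\la s\ra$, the integrand of \eqref{nr} is bounded by
\[
C\sum_\pm\int_0^\infty\la r\ra^{-1-\delta}\la ct\pm r\ra^{3\delta}b(ct\pm r)dr.
\]
Integrating first in $t$ proves \eqref{nr}.
\end{proof}

For a function $f$ on $S_T=[0,T]\times\R^2$, we introduce the norms
\[
E_T(f)^2=\sup_{0\le t\le T}\|f(t)\|_{L^2}^2+\sup_{\rho\ge1}\iint_{S_T}\frac{\rho|f|^2}{(r+\rho)^2},\qquad M_T(f)^2=E_T(f)^2+\iint_{S_T}\fn|f|^2.
\]
Summation over dyadic annuli gives
\begin{equation}\label{mM}
\iint_{S_T}\la r\ra^{-1-\delta}|f|^2\lesssim E_T(f)^2,\qquad\iint_{S_T}\fm|f|^2\lesssim M_T(f)^2.
\end{equation}
We may also sum only over $r\le\la T\ra$, and use the $L^\infty_tL^2_x$ norm elsewhere. Together with Lemma \ref{sob}, this gives
\begin{equation}\label{kss}
\iint_{S_T}\la r\ra^{-1+4\delta}|f|^2\lesssim\la T\ra^{4\delta}E_T(f)^2,\qquad\int_0^T\|f\|_{L^\infty}^2dt\lesssim\ln(2+T)E_T(|f|_2)^2.
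\end{equation}

\begin{lem}
For $g\in L^2$ and $\nabla\Psi\in L^2$, the following Hardy type inequalities hold uniformly in $t$:
\begin{align}
\int_{\R^2}\fm g^2dx&\lesssim\int_{\R^2}\la r\ra^{-1-\delta}|r\partial_rg|^2dx,\label{hardy}\\
\int_{\R^2}\fm\frac{(\Omega\Psi)^2}{r^2}dx&\lesssim\int_{\R^2}\la r\ra^{-1-\delta}|\nabla\Omega\Psi|^2dx.\label{hardy2}
\end{align}
\end{lem}
\begin{proof}
As $b\in L^1\cap L^\infty$, the function $\mathfrak M(r)=\int_0^r\fm\, r'dr'$ is $O(r^2\la r\ra^{-1-\delta})$. We have
\[
\int_0^\infty\fm g^2\,rdr=-2\int_0^\infty\mathfrak M\,g\,\partial_rg\,dr.
\]
The Cauchy-Schwarz inequality and $\la r\ra^{-1-\delta}\le\fm$ give \eqref{hardy}. For \eqref{hardy2}, take $g=r^{-1}\Omega\Psi$. Then $r\partial_rg=\partial_r\Omega\Psi-g$, and $\|g\|_{L^2_\theta}\le\|r^{-1}\Omega^2\Psi\|_{L^2_\theta}$ on each circle.
\end{proof}

We turn to the main estimate of this section. Functions defined for $t\ge t_0$ are extended by zero when we take their $E_T$ and $M_T$ norms.

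\begin{lem}\label{mor}
Let $0\le t_0\le T$, $\partial\Psi\in C([t_0,T];H^1)\cap C^1([t_0,T];L^2)$, and
\[
\partial_t^2\Psi-(1+h)\Delta\Psi=F,\qquad|h|+|\partial h|\le\ve_1\fm.
\]
Put $\mathcal R=\|\partial\Psi(t_0)\|_{L^2}^2+\ve_1M_T(\partial\Psi)^2+\|\fm^{-1/2}F\|_{L^2_{t,x}}M_T(\partial\Psi)$. Then
\begin{align}
E_T(\partial\Psi)^2&\lesssim\mathcal R,\label{mor1}\\
M_T(\partial\Psi)^2&\lesssim\mathcal R+\int_{t_0}^T\!\!\int_{\R^2}\fn\frac{(\Omega\Psi)^2}{r^2}dxdt.\label{mor2}
\end{align}
\end{lem}
\begin{proof}
All our multipliers have the form $X\Psi=X^\nu\partial_\nu\Psi+\Xi$, where the $X^\nu$ are uniformly bounded and Lipschitz in $(t,x)$, and
\begin{equation}\label{Xi}
\|\Xi\|_{L^2}\lesssim\|\nabla\Psi\|_{L^2},\qquad\int\fm(\Xi^2+|\nabla\Xi|^2)dx\lesssim\int\fm|\nabla\Psi|^2dx.
\end{equation}
For any such multiplier and $t_0\le t\le T$,
\begin{equation}\label{err}
\Big|\int_{t_0}^t\!\!\int\Box\Psi\,X\Psi\Big|\lesssim\mathcal R.
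\end{equation}
Indeed, $\Box\Psi=h\Delta\Psi+F$, and the contribution of $F$ is bounded by \eqref{mM}. In the other term we integrate by parts once in $x$, and then once more in $\frac12hX^\nu\partial_\nu|\nabla\Psi|^2$. This leaves boundary terms of size $\ve_1\|\nabla\Psi\|_{L^2}^2$ and an integrand of size $\ve_1\fm|\partial\Psi|(|\partial\Psi|+|\Xi|+|\nabla\Xi|)$.

The choice $X=\partial_t$ gives $\sup_t\|\partial\Psi\|_{L^2}^2\lesssim\mathcal R$. This bounds all boundary terms below.

$\bullet$ \emph{Local energy.} Let $f=r/(r+\rho)$ with $\rho\ge1$, as in \cite{Ste,MS}. Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ is the angular mean, and take
\[
X\Psi=f\partial_r\Psi+\frac{\Psi_1}{2(r+\rho)}-\frac12\int_r^\infty\frac{\partial_s\Psi_0(t,s)}{s+\rho}ds.
\]
The second term satisfies \eqref{Xi} by the Poincar\'e inequality $\|\Psi_1\|_{L^2_\theta}\le\|\Omega\Psi\|_{L^2_\theta}$. The third satisfies it by the classical Hardy inequality and \eqref{hardy}. By orthogonality we may treat $\Psi_0$ and $\Psi_1$ separately.

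If $\Psi=\Psi_1$, integration by parts gives
\[
\int\Box\Psi\,X\Psi\,dx=\frac d{dt}\int\Psi_tX\Psi\,dx+\int\Big[\frac{f'}2(\Psi_t^2+\Psi_r^2)+\Big(\frac fr-\frac{f'}2\Big)\frac{(\Omega\Psi)^2}{r^2}-\frac14\Delta\Big(\frac fr\Big)\Psi^2\Big]dx.
\]
Here $f'\le f/r=(r+\rho)^{-1}$ and $\Delta(f/r)=\frac{r-\rho}{r(r+\rho)^3}\le\frac1{r^2(r+\rho)}$. By the Poincar\'e inequality, the last integral is at least $\frac14\int f'|\partial\Psi|^2dx$.

If $\Psi=\Psi_0$, put $\Theta(r)=\int_r^\infty\Psi_t(t,s)(s+\rho)^{-2}ds$. Then
\[
\partial_rX\Psi=\partial_r(f\Psi_r)+\frac f{2r}\Psi_r,\qquad X\Psi_t=f\partial_r\Psi_t+\frac f{2r}\Psi_t-\frac12\Theta,
\]
and therefore
\[
\int\Box\Psi\,X\Psi\,dx=\frac d{dt}\int\Psi_tX\Psi\,dx+\frac12\int f'|\partial\Psi|^2dx+\frac12\int\Psi_t\Theta\,dx.
\]
The last term is non-negative, since
\[
\int_0^\infty\Psi_t\Theta\,rdr=-\int_0^\infty r(r+\rho)^2\Theta\,\Theta'dr=\frac12\int_0^\infty\big(r(r+\rho)^2\big)'\Theta^2dr.
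\]
As $f'=\rho/(r+\rho)^2$, estimate \eqref{mor1} follows from \eqref{err}.

$\bullet$ \emph{Flux through the shear cones.} For a function $g(t,r)$ vanishing at $r=0$,
\begin{align*}
\int\Box\Psi\,g\Psi_t\,dx&=\frac d{dt}\int\frac g2|\partial\Psi|^2dx+\int\Big[-\frac{g_t}2|\partial\Psi|^2+g_r\Psi_t\Psi_r\Big]dx,\\
\int\Box\Psi\,g\Psi_r\,dx&=\frac d{dt}\int g\Psi_t\Psi_r\,dx+\int\Big[-g_t\Psi_t\Psi_r+g_r\Big(\frac{|\partial\Psi|^2}2-\frac{(\Omega\Psi)^2}{r^2}\Big)+\frac gr\Big(\frac{|\partial\Psi|^2}2-\Psi_r^2\Big)\Big]dx.
\end{align*}
Take $g=\chi(r)\int_{-\infty}^{ct\pm r}b(s)ds$ and $X=g\,(c\partial_t\pm\partial_r)$. Apart from the time derivative, the integrand of $\int\Box\Psi\,X\Psi\,dx$ becomes
\[
\chi(r)b(ct\pm r)\Big[\frac{1-c^2}2|\partial\Psi|^2-\frac{(\Omega\Psi)^2}{r^2}\Big]+O\big(\la r\ra^{-1-4\delta}|\partial\Psi|^2\big).
\]
The error term is controlled by \eqref{mM} and \eqref{mor1}. Since $c<1$, adding the two choices of sign proves \eqref{mor2}.
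\end{proof}

\begin{remark}
Local energy estimates in the plane are known for small, suitably decaying perturbations of the flat metric, see \cite{MT}. We gave a direct proof because here $\partial h$ decays only like $r^{-1/2}$ along the shear cones.
\end{remark}

A free pressure wave on $t\ge t_0$ has the form $V=\partial\Psi$ with $\Box\Psi=0$. Apply \eqref{mor2} to $\Gamma^\alpha\Psi$, then \eqref{hardy2}, and then \eqref{mor1} to $\Omega\Gamma^\alpha\Psi$. By density we obtain, uniformly in $t_0$ and $T$,
\begin{equation}\label{free}
M_T(|V|_n)\lesssim\|V(t_0)\|_{n+1}.
\end{equation}

\section{Wave action estimate}
For $\xi,\eta\in\R^2\setminus\{0\}$, let
\[
\Sigma=|\xi|+|\eta|,\qquad\kappa=\Big(1-\frac{c^2|\xi-\eta|^2}{\Sigma^2}\Big)^{-1}.
\]
The symbol $\kappa$ is bounded because $c<1$. For a symbol $m(\xi,\eta)$ and a function $f$, define the operator $\Op(m,f)$ by
\[
\widehat{\Op(m,f)\phi}(\xi)=(2\pi)^{-2}\int m(\xi,\eta)\hat f(\xi-\eta)\hat\phi(\eta)d\eta.
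\]
Thus $\Op(1,f)$ is multiplication by $f$.

\begin{lem}\label{schur}
Let $m$ be a finite linear combination of symbols $\kappa^jQ\,\Sigma^{-n-1}$, where $j\in\{0,1\}$ and $Q$ is a monomial of degree $n\ge0$ in $\xi_i,|\xi|,\eta_i,|\eta|$. Then
\[
\|\Op(m,f)\|_{\dot H^{-1/2}\to\dot H^{1/2}}\lesssim\|f\|_{L^\infty}.
\]
\end{lem}
\begin{proof}
The factors $\xi_i/|\xi|$ and $\eta_i/|\eta|$ are bounded Fourier multipliers. So it suffices to bound $\Op(m_0,f)$ on $L^2$, where $m_0=\kappa^j|\xi|^\sigma|\eta|^{\sigma'}\Sigma^{-\sigma-\sigma'}$ and $\sigma,\sigma'\ge\frac12$. Let $s=\ln|\xi|-\ln|\eta|$ and $\vartheta=\arg\xi-\arg\eta$. Then
\[
m_0=\Big(1-c^2+c^2\frac{\cos^2(\vartheta/2)}{\cosh^2(s/2)}\Big)^{-j}\frac{e^{\sigma s}}{(1+e^s)^{\sigma+\sigma'}},
\]
which is a Schwartz function on $\R\times\mathbb T$. By Fourier inversion, $m_0$ is an absolutely convergent superposition of products $e_{\tau,\ell}(\xi)\overline{e_{\tau,\ell}(\eta)}$, where $e_{\tau,\ell}(\xi)=|\xi|^{i\tau}e^{i\ell\arg\xi}$. Each product gives a unitary conjugate of multiplication by $f$.
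\end{proof}

\begin{lem}\label{action}
Let $(w,y)$ solve \eqref{S}, let $h,w,y\in C^1([0,T];H^3)$ be real, and put $k=1+h$. Suppose that
\begin{equation}\label{mu}
\|(h,\partial h,w,\partial w,y)(t)\|_{L^\infty}\le\mu(t),\qquad\|\partial(h-g_1w)(t)\|_{L^\infty}\le\mu(t)^2,
\end{equation}
with $\sup\mu$ sufficiently small. Let $q,p\in C([0,T];H^1)\cap C^1([0,T];\dot H^{-1/2})$ be a real solution of
\begin{equation}\label{qp}
\partial_tq=D(kp+F),\qquad\partial_tp=-Dq,\qquad q(0)=p(0)=0.
\end{equation}
Then
\[
\|(q,p)(T)\|_{\dot H^{-1/2}}^2\lesssim\exp\Big(C\int_0^T\mu^2dt\Big)\int_0^T\Big(\big|(q,k^{-1/2}F)_2\big|+\|F\|_{L^2}^2\Big)dt.
\]
\end{lem}
\begin{proof}
\emph{Step 1: the modified action.} Let $S[f]=\Op(\Sigma^{-1},f)$ and $P[f]=\Op\big(\frac{|\eta|-|\xi|}{2\Sigma},f\big)$, so that
\begin{equation}\label{SP}
S[f]D=\tfrac12f+P[f],\qquad DS[f]=\tfrac12f-P[f].
\end{equation}
Set $k_\pm=2(k^{\pm1/2}-1)$. Then
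\begin{equation}\label{kpm}
h+\tfrac12kk_--\tfrac12k_+=0,\qquad|k_\pm|+|\partial k_\pm|\lesssim\mu,\qquad|\partial(k_\pm\mp g_1w)|\lesssim\mu^2.
\end{equation}
Define the real symmetric operators
\[
H=-g_1\Op\Big(\frac{\kappa-1}\Sigma,w\Big),\quad K=-g_1\Op\Big(\frac\kappa{\Sigma^2},\partial_tw\Big),\quad A=S[k_-]+H,\quad B=S[k_+]-H,
\]
and the quadratic form
\[
I=\big(q,(D^{-1}+A)q\big)_2+\big(p,(D^{-1}+B)p\big)_2+2(q,Kp)_2.
\]
By Lemma \ref{schur}, $A$, $B$ and $K$ map $\dot H^{-1/2}$ to $\dot H^{1/2}$ with norm $O(\mu)$. For $K$ we first write $\partial_tw=\nabla\cdot y$ and move the factor $\xi-\eta$ into the symbol. Therefore $I\simeq\|(q,p)\|_{\dot H^{-1/2}}^2$.

\emph{Step 2: its derivative.} Denoting time derivatives by primes, we get from \eqref{qp}
\begin{align*}
I'={}&\big(q,(A'-KD-DK)q\big)_2+\big(p,(B'+kDK+KDk)p\big)_2\\
&+2\big(q,(h+ADk-DB+K')p\big)_2+2\big(q,(1+AD)F\big)_2+2(p,KDF)_2.
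\end{align*}
The operators $H$ and $K$ were chosen so that
\[
KD+DK=H'-g_1S[\partial_tw],\qquad HD+DH+K'=0.
\]
The first identity is immediate from the symbols. The second follows from $\partial_t^2w=c^2\Delta w$ and $\kappa c^2|\xi-\eta|^2\Sigma^{-2}=\kappa-1$. Let
\[
Y=AD-\tfrac12k_-=P[k_-]+HD.
\]
By \eqref{SP} and \eqref{kpm},
\[
h+ADk-DB+K'=P[k_++k_-]+Yh,\qquad 1+AD=k^{-1/2}+Y.
\]
We arrive at
\begin{equation}\label{Iprime}
\begin{split}
I'={}&\big(q,S[\partial_t(k_-+g_1w)]q\big)_2+\big(p,S[\partial_t(k_+-g_1w)]p\big)_2+2\big(q,P[k_++k_-]p\big)_2\\
&+2\big(q,Y(hp+F)\big)_2+2\big(p,KD(hp+F)\big)_2+2(q,k^{-1/2}F)_2.
\end{split}
\end{equation}

\emph{Step 3: the remainders.} We have
\[
\frac{|\eta|-|\xi|}\Sigma=-(\xi-\eta)\cdot\frac{\xi+\eta}{\Sigma^2},\qquad\frac{(\kappa-1)|\eta|}\Sigma=(\xi-\eta)\cdot\frac{c^2\kappa(\xi-\eta)|\eta|}{\Sigma^3}.
\]
In each formula we let the first factor $\xi-\eta$ differentiate the coefficient. Lemma \ref{schur} then shows that, as maps from $\dot H^{-1/2}$ to $\dot H^{1/2}$,
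\[
\|P[f]\|\lesssim\|\nabla f\|_{L^\infty},\qquad\|HD\|\lesssim\|\nabla w\|_{L^\infty},\qquad\|KD\|\lesssim\|\partial_tw\|_{L^\infty}.
\]
By \eqref{kpm}, the first line of \eqref{Iprime} is $O(\mu^2I)$.

We claim that $Y$ and $KD$ also map the inhomogeneous space $H^{-1/2}$ to $\dot H^{1/2}$ with norm $O(\mu)$. For inputs with frequencies $|\eta|\ge1$, this was just proved. If $\phi$ has frequencies $|\eta|\le1$, then $\|\phi\|_{H^1}+\|D\phi\|_{\dot H^{-1/2}}\lesssim\|\phi\|_{H^{-1/2}}$. We write $Y\phi=A(D\phi)-\frac12k_-\phi$, and use the bounds on $A$ and $K$ from Step 1 together with $\|k_-\phi\|_{H^1}\lesssim\mu\|\phi\|_{H^1}$. This proves the claim.

Finally, $\|hp\|_{H^{-1/2}}\lesssim\|h\|_{W^{1,\infty}}\|p\|_{H^{-1/2}}\lesssim\mu I^{1/2}$. Hence
\[
\big|I'-2(q,k^{-1/2}F)_2\big|\lesssim\mu^2I+\mu I^{1/2}\|F\|_{L^2}\lesssim\mu^2I+\|F\|_{L^2}^2,
\]
and Gronwall's inequality finishes the proof.
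\end{proof}

\section{Null structure of the shear-shear interaction}
Let $V^0=(u^0,v^0)$ be the solution of the linear problem
\begin{equation}\label{V0}
\partial_tu^0=\nabla\cdot v^0,\qquad\partial_tv^0=\nabla(u^0+g_2w^2),\qquad V^0(0)=V(0).
\end{equation}

\begin{lem}\label{forced}
For all $T$, we have $M_T(|V^0|_{N+1})\lesssim\ve$ and $M_T(\fw^2)\lesssim\ve^2$. As $t\to\infty$, $V^0$ approaches a free pressure wave in $L^2$.
\end{lem}
\begin{proof}
Set
\[
e=\tfrac12(w^2+c^{-2}|y|^2),\qquad Q_0=\tfrac12(w^2-c^{-2}|y|^2),\qquad Q_1=(y\wedge\partial_2y,\,-y\wedge\partial_1y).
\]
Then $w^2=e+Q_0$, and \eqref{S} gives
\[
\partial_te=\nabla\cdot(wy),\qquad\partial_t(wy)=c^2\nabla e+Q_1.
\]
Write $V^0=\nu\big(e,\mathbb P(wy)\big)+V^1$ with $\nu=-g_2/(1-c^2)$. The terms containing $\nabla e$ cancel, and
\begin{equation}\label{V1}
\partial_tu^1=\nabla\cdot v^1,\qquad\partial_tv^1=\nabla u^1+f,\qquad f=g_2\nabla Q_0-\nu\mathbb PQ_1.
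\end{equation}

The space-time weights in $M_T$ are $O(\la r\ra^{-4\delta})$. Since $W\in L^4$, we have $\iint\la r\ra^{-4\delta}\fw^4dxdt\lesssim\ve^4$. Together with \eqref{fwlog}, this gives $M_T(\fw^2)\lesssim\ve^2$. By the weighted bound for $\mathbb P$, it also gives $M_T\big(|(e,\mathbb P(wy))|_{N+1}\big)\lesssim\ve^2$. Moreover, $(e,\mathbb P(wy))\to0$ in $L^2$ by \eqref{fwlog}, and $\|V^1(0)\|_{N+2}\lesssim\ve$. In view of \eqref{free} and Duhamel's formula, it remains to prove
\begin{equation}\label{L1}
\int_0^\infty\|f(t)\|_{N+2}\,dt\lesssim\ve^2.
\end{equation}

For two solutions $(w,y)$ and $(\bar w,\bar y)$ of \eqref{S}, we have $y\wedge\bar y=y^r\bar y^\theta-y^\theta\bar y^r$ and
\[
c^2w\bar w-y\cdot\bar y=\tfrac12\sum_\pm(cw\pm y^r)(c\bar w\mp\bar y^r)-y^\theta\bar y^\theta.
\]
So the Leibniz rule and \eqref{inout} imply
\[
|Q_0|_{N+3}+|Q_1|_{N+2}\lesssim\ve^2\la r\ra^{-1}W(ct+r)W(ct-r).
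\]
Consider the region $\rho\le\la r\ra\le2\rho$, $n\rho\le t\le(n+1)\rho$, where $\rho\ge1$ is dyadic and $n\geq0$ is an integer. In this region $\la ct+r\ra\ge\rho$, and $ct\pm r$ lie in $J_n=[cn\rho-2\rho,cn\rho+3\rho]$. We use the Cauchy-Schwarz inequality in $t$ and change variables to $ct\pm r$. The $L^1_tL^2_x$ norm of $\la r\ra^{-1}W(ct+r)W(ct-r)$ over the region is then at most
\[
C\rho^{-a/2}\int_{J_n}\la s\ra^aW(s)^2ds.
\]
The intervals $J_n$ have bounded overlap. Summing over $n$ and then over $\rho$ proves \eqref{L1}.
\end{proof}

\section{Energy estimates}\label{secE}
We now prove Theorem \ref{main}. For the given $w$ and small $u$, system \eqref{P} is symmetrizable hyperbolic. The standard local theory \cite[Chapter 2]{Ma}, with $\Gamma$ in place of $\nabla$, gives a unique solution with $\Gamma^\alpha V\in C_tL^2$ for $|\alpha|\le N+2$. It can be continued as long as $\|V\|_N$ stays small.

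Let $\tilde V=(\tilde u,\tilde v)=V-V^0$, which vanishes at $t=0$. We make the bootstrap assumption
\begin{equation}\label{boot}
M_T(|\tilde V|_N)\le\ve,
\end{equation}
and we shall improve it to
\begin{equation}\label{goal}
M_T(|\tilde V|_N)\lesssim\ve^{3/2}.
\end{equation}

\subsection{The nonlinear terms}
Let
\[
\tilde G=G(u,w)-g_2w^2,\qquad h=\partial_uG(u,w),\qquad k=1+h,\qquad\psi=\int_0^t(\tilde u+\tilde G)dt'.
\]
By \eqref{P} and \eqref{V0},
\begin{equation}\label{psi}
\nabla\psi=\tilde v,\qquad\partial_t\psi=\tilde u+\tilde G,\qquad\partial_t\tilde u=\Delta\psi.
\end{equation}
Put $\mathcal V=|\tilde V|_N+|V^0|_{N+1}+\fw^2$. From \eqref{boot}, Lemma \ref{forced} and Lemma \ref{sob},
\begin{equation}\label{calV}
M_T(\mathcal V)\lesssim\ve,\qquad|V|_{N-2}\lesssim\ve\la r\ra^{-1/2}.
\end{equation}
For $|\alpha|\le N$, let $R_\alpha=\Gamma^\alpha\tilde G-h\Gamma^\alpha\tilde u$. We claim that
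\begin{equation}\label{nonlin}
|h|_2+|\partial_th|\lesssim\fa,\qquad|\tilde G|_N+|R_\alpha|+|\partial_tR_\alpha|+|\Omega R_\alpha|\lesssim\fa\mathcal V.
\end{equation}

This is where the null conditions enter. They give
\[
\tilde G=uwG_1(u,w)+u^4G_2(u)+w^3G_3(w)
\]
with smooth $G_j$. The bound on $h$ follows from \eqref{fw} and \eqref{calV}. For $Z\in\{\partial_t,\Omega\}$,
\[
ZR_\alpha=\big(Z\Gamma^\alpha\tilde G-hZ\Gamma^\alpha u\big)+hZ\Gamma^\alpha u^0-(Zh)\Gamma^\alpha\tilde u.
\]
The last two terms are $O(\fa\mathcal V)$. Expand the bracket by the chain rule, using $\partial_tu=\nabla\cdot v$ and $\partial_tw=\nabla\cdot y$. No factor contains more than $N$ derivatives of $V$. At most one contains more than $N-2$, because $N+1<2(N-1)$. The terms coming from $G_1$, $G_2$ and $G_3$ are therefore bounded by multiples of $\fw|V|_N$, $\ve^3\la r\ra^{-3/2}|V|_N$ and $\fw^3$, respectively. The same count applies to $\Gamma^\alpha\tilde G$, and \eqref{nonlin} follows.

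\subsection{Morawetz energy estimate}
Let $\Psi=\Gamma^\alpha\psi$ with $|\alpha|\le N$. By \eqref{psi},
\[
\partial_t^2\Psi-k\Delta\Psi=\partial_tR_\alpha+(\partial_th)\Gamma^\alpha\tilde u.
\]
By \eqref{nonlin} and \eqref{am}, the right side is $O(\ve\fm\mathcal V)$, and $|h|+|\partial h|\lesssim\ve\fm$. Also, $M_T(\partial\Psi)\lesssim\ve$ and $\|\partial\Psi(0)\|_{L^2}\lesssim\ve^2$. Thus Lemma \ref{mor} applies with $\mathcal R\lesssim\ve^3$, and gives
\begin{equation}\label{first}
E_T(\partial\Psi)^2\lesssim\ve^3,\qquad M_T(\partial\Psi)^2\lesssim\ve^3+\mathcal A_\alpha,\qquad\mathcal A_\alpha:=\iint_{S_T}\fn\frac{(\Omega\Psi)^2}{r^2}.
\end{equation}
We show that $\mathcal A_\alpha\lesssim\ve^3$.

$\bullet$ \emph{Case i: $\Gamma^\alpha$ contains a translation.} Then $\Psi$ is a component of $\Gamma^\beta\tilde v$ with $|\beta|\le N-1$. Hence $|r^{-1}\Omega\Psi|\lesssim\la r\ra^{-1}|\tilde v|_N$. The claim follows from \eqref{mM} and the first bound in \eqref{first}.

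$\bullet$ \emph{Case ii: $\Gamma^\alpha=\Omega^j$ with $j<N$.} Use \eqref{hardy2}, \eqref{mM} and the first bound in \eqref{first} for $\Omega^{j+1}\psi$.

\subsection{The highest angular derivative}
It remains to treat $\Psi=\Omega^N\psi$. Set
\[
q=\Lambda D\Psi,\qquad p=\Lambda\Omega^N\tilde u,\qquad F=[\Lambda,h]\Omega^N\tilde u+\Lambda R_\alpha.
\]
By \eqref{psi}, these functions solve \eqref{qp}. Since $\tilde V$ and $\tilde G$ have $N+2$ derivatives $\Gamma$ in $C_tL^2$, the functions $q$, $p$ and $kp+F$ lie in $C_tH^1$. The equations and the vanishing data then give $q,p\in C_t^1\dot H^{-1/2}$. In particular, no low frequency assumption on $V(0)$ is needed.

Hypothesis \eqref{mu} holds with $\mu=C\big(\|\fw\|_{L^\infty}+\||V|_1\|_{L^\infty}\big)\lesssim\ve$. By \eqref{fwlog}, \eqref{kss} and \eqref{calV},
\begin{equation}\label{mulog}
\int_0^t\mu^2dt'\lesssim\ve^2\ln(2+t),\qquad0\le t\le T.
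\end{equation}

Next we estimate $F$ on each circle. We have $\la\ell\ra^{1/2}|\la\ell\ra^{1/2}-\la\ell'\ra^{1/2}|\le|\ell-\ell'|$. By Young's inequality for Fourier series, $\Lambda[\Lambda,h]$ is bounded on $L^2_\theta$ with norm $O(\|h\|_{H^2_\theta})$. Since $\fa$ is radial, \eqref{nonlin} gives $\|\Lambda F\|_{L^2_\theta}\lesssim\fa\|\mathcal V\|_{L^2_\theta}$. Multiplication by $k^{-1/2}$ is uniformly bounded on $H^{1/2}_\theta$, so
\[
\|F\|_{L^2_\theta}+\|\Lambda(k^{-1/2}F)\|_{L^2_\theta}\lesssim\fa\|\mathcal V\|_{L^2_\theta}.
\]
By \eqref{am}, \eqref{mM} and \eqref{calV}, we get $\int_0^t\|F\|_{L^2}^2dt'\lesssim\ve^4$. Furthermore, $(q,k^{-1/2}F)_2=(D\Psi,\Lambda(k^{-1/2}F))_2$. Using \eqref{am}, the weighted bound for the Riesz transforms, and \eqref{kss}, we obtain
\[
\int_0^t\big|(q,k^{-1/2}F)_2\big|dt'\lesssim\ve\big\|\fm^{1/2}\mathcal V\big\|_{L^2(S_t)}\big\|\la r\ra^{-1/2+2\delta}\nabla\Psi\big\|_{L^2(S_t)}\lesssim\ve^3\la t\ra^{2\delta}.
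\]
Lemma \ref{kato}, Lemma \ref{action} and \eqref{mulog} now yield, for small $\ve_0$,
\[
\int_{\R^2}\frac{(\Omega\Psi)^2}r\,dx\le\|q(t)\|_{\dot H^{-1/2}}^2\lesssim\ve^3\la t\ra^{2\delta+C\ve^2}\le\ve^3\la t\ra^{3\delta}.
\]
This growth is absorbed by \eqref{nr}:
\[
\mathcal A_\alpha\lesssim\ve^3\int_0^T\la t\ra^{3\delta}\|r^{-1}\fn(t)\|_{L^\infty}dt\lesssim\ve^3.
\]

\subsection{Global existence and scattering}
We have shown that $M_T(\partial\Gamma^\alpha\psi)\lesssim\ve^{3/2}$ for all $|\alpha|\le N$. Since $M_T(|\tilde G|_N)\lesssim\ve^2$, \eqref{psi} gives \eqref{goal}. By continuity in $T$, the solution is global and \eqref{calV} holds for all $T$. Together with energy conservation for \eqref{S}, this proves \eqref{bound}.

Let $\mathcal U(t)$ be the unitary group of free pressure waves, which commutes with $\Gamma$. For $t_1<t_2$, put
\[
\phi=\mathcal U(-t_2)\tilde V(t_2)-\mathcal U(-t_1)\tilde V(t_1).
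\]
Then $\|\phi\|_1\lesssim\ve$. By Duhamel's formula, \eqref{nonlin}, \eqref{am} and \eqref{free},
\[
\|\phi\|_{L^2}^2\le\int_{t_1}^{t_2}\!\!\int|\nabla\tilde G|\,|\mathcal U(t)\phi|\,dxdt\lesssim\ve^2\Big(\int_{t_1}^\infty\!\!\int\fm\mathcal V^2dxdt\Big)^{1/2}.
\]
The right side tends to zero as $t_1\to\infty$. So $\mathcal U(-t)\tilde V(t)$ converges in $L^2$. By Lemma \ref{forced}, so does $\mathcal U(-t)V(t)$. As the shear wave is free, Theorem \ref{main} is proved.\hfill$\Box$

\section{Sharpness}\label{secS}
In this section we prove Theorem \ref{sharp}.

\subsection{Necessity of the null conditions}
We use the following result of Li-Witt-Yin \cite[Theorem 1.1 and Remark 1.3]{LWY}. Let $\mathsf c$ be smooth, with $\mathsf c(0)=1$ and $(\mathsf c'(0),\mathsf c''(0))\ne(0,0)$. Let $u_0,u_1\in C_c^\infty(\R^2)$ be radial and not both zero. Then, for all small $\ve>0$, the smooth solution of $\partial_t^2u=\nabla\cdot(\mathsf c(u)^2\nabla u)$ with data $\ve(u_0,u_1)$ has finite lifespan.

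Take $U_0=\nabla\phi$, where $\phi\in C_c^\infty$ is radial and nonzero. For the data $(\ve U_0,0)$ we have $w\equiv0$. So $u$ solves the above equation, with $\mathsf c(u)^2=1+2g_0u+3h_0u^2+O(u^3)$ and data $(\ve\Delta\phi,0)$. This proves (i).

\subsection{Instability for $a=0$}
Choose $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=\zeta'(0)=0$ and $\zeta''(0)=-1$. Choose $\beta\in C_c^\infty(1,3)$ with $\beta=1$ near $2$. For $0<\ve\le1$ and large parameters $R\ll\lambda$, let
\[
U_0=\ve r^{-1/2}\zeta(r-R)\frac xr+\nabla^\bot\phi,\qquad\phi=\ve\sqrt\lambda\,x_1\,\beta\Big(\frac{\ln r}\lambda\Big),\qquad U_1=0.
\]
Since $x_1$ is linear, $|\nabla^2\phi|_n\le C_n\ve\lambda^{-1/2}r^{-1}$, and this function is supported in $e^\lambda\le r\le e^{3\lambda}$. Hence $\|(U_0,U_1)\|_{N,0}\le C_N\ve$, uniformly in $R$ and $\lambda$. As $\ve$ is arbitrary, the factor $C_N$ is harmless.

Suppose that for every choice of $R$ and $\lambda$ there is a global smooth solution with $\|\partial U\|_4\le K$. By Lemma \ref{sob}, $|V|_2\lesssim r^{-1/2}$. From now on, implicit constants may depend on $K$, but not on $R$ or $\lambda$.

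$\bullet$ \emph{The shear wave.} We have $\partial_tw(0)=0$ and
\[
w(0)=w_0=\Delta\phi=\frac\ve{\sqrt\lambda}\,\frac{\cos\theta}r\,\Big(2\beta'+\frac{\beta''}\lambda\Big)\Big(\frac{\ln r}\lambda\Big).
\]
Since $r^{-1}\cos\theta$ is harmonic, $|\nabla^j\Delta w_0|\lesssim\lambda^{-3/2}r^{-3-j}$. The difference $w-w_0$ solves the wave equation of speed $c$ with source $c^2\Delta w_0$ and zero data. By Poisson's formula,
\[
|\nabla^j(w-w_0)(t,x)|\le\tfrac12c^2t^2\sup_{|x'-x|\le ct}|\nabla^j\Delta w_0(x')|.
\]
Let $\mathcal D=\{r\ge\frac{1+c}2t+\frac R2\}$. Using also $\partial_tw=c^2\int_0^t\Delta w\,dt'$, we find that in $\mathcal D$
\begin{equation}\label{wfar}
|w-w_0|\lesssim\lambda^{-3/2}r^{-1},\qquad|w|+r|\partial w|+r^2|\nabla^2w|\lesssim\lambda^{-1/2}r^{-1}.
\end{equation}

$\bullet$ \emph{The pressure wave.} By \eqref{null} and \eqref{wfar}, in $\mathcal D$ we have
\[
\partial_t^2u=\Delta(u+G)=(1+g_1w)\Delta u+O(r^{-2}).
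\]
Put $c_*=1+\frac12g_1w$ and $\Phi=(\partial_t-c_*\partial_r)(r^{1/2}u)$. Recall that $r^{1/2}\Delta u=\big(\partial_r^2+r^{-2}(\Omega^2+\frac14)\big)(r^{1/2}u)$. It follows that
\begin{equation}\label{transport}
|(\partial_t+c_*\partial_r)\Phi|\lesssim r^{-3/2},\qquad|\partial_\theta\Phi|\lesssim1\qquad\text{in }\mathcal D.
\end{equation}
At $t=0$, we have $\Phi=\ve$ for $r=R$ and $\Phi=0$ for $r\ge R+1$.

For fixed $\theta$ and $r_0\in[R,R+3]$, let $r(t;r_0,\theta)$ solve $\dot r=c_*$ with $r(0)=r_0$. For large $\lambda$ these curves stay in $\mathcal D$, and $\Phi$ varies along each of them by $O(R^{-1/2})$. Fix $R$ so large that this variation is at most $\ve/4$.

$\bullet$ \emph{The phase shift.} Let $T=e^{2\lambda}$. Along our curves $dt=(1+O(|w|))dr$ and $r(T)\simeq T$. So \eqref{wfar} gives, uniformly in $r_0$ and $\theta$ as $\lambda\to\infty$,
\[
r(T;r_0,\theta)-r_0-T=\frac{g_1}2\int_0^Tw\,dt=\frac{g_1}2\int_{r_0}^{r(T)}w_0\,dr+o(1)=g_1\ve\sqrt\lambda\cos\theta+o(1).
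\]
Let $r_*=r(T;R,\frac\pi2)$, and choose $\theta_1\in(0,\pi)$ with $g_1\ve\sqrt\lambda\cos\theta_1=-2$. For large $\lambda$,
\[
r(T;R+1,\theta_1)<r_*<r(T;R+3,\theta_1).
\]
Thus $r_*=r(T;r_0,\theta_1)$ for some $r_0\in[R+1,R+3]$, and consequently
\[
\Phi\big(T,r_*,\tfrac\pi2\big)\ge\tfrac34\ve,\qquad|\Phi(T,r_*,\theta_1)|\le\tfrac14\ve.
\]
But $\theta_1\to\frac\pi2$ as $\lambda\to\infty$. This contradicts the second bound in \eqref{transport} and proves (ii).\hfill$\Box$

\end{document}
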